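# Bayes equivariant estimators of a location vector with unknown scale: admissibility among all estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A location vector of dimension $p\ge3$ is estimated under scaled quadratic loss in a spherically symmetric model with unknown scale. Maruyama and Strawderman found generalized Bayes estimators that are admissible among equivariant estimators. We prove that all of them are admissible among all estimators, and we replace the smoothness and tail conditions on the error density by a moment of order greater than four. For priors growing up to slightly faster than Stein's prior, no regularity of the prior is needed. For priors with regular, slowly varying tails, Brown's integral test is necessary and sufficient. This proves a conjecture of Maruyama and Strawderman (2017). We also construct a generalized Bayes estimator of a normal mean that is admissible among scale equivariant estimators and yet inadmissible.

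## 1. Introduction

Suppose that $X\in\mathbb R^p$ and $U\in\mathbb R^n$ have joint density
$$
\eta^{N/2}f(\eta\{\|x-\theta\|^2+\|u\|^2\}),\qquad N=p+n,\quad p\ge3,\quad n\ge2,
$$
with $\theta$ and $\eta$ unknown. The loss in estimating $\theta$ by $\delta$ is $\eta\|\delta-\theta\|^2$. Let $\mathcal D_{\rm sc}$ be the class of estimators with $\delta(cx,cu)=c\,\delta(x,u)$ for all $c>0$. Let $\mathcal D_\psi\subset\mathcal D_{\rm sc}$ consist of the estimators $\{1-\psi(W)\}X$, where $W=\|X\|^2/\|U\|^2$. Without qualification, "admissible" means admissible among all estimators.

Put $\mu=\eta^{1/2}\theta$ and $\lambda=\|\mu\|^2$. A measure $\Pi$ for $\lambda$ determines a rotation invariant measure $\bar\Pi$ for $\mu$. We study the generalized Bayes estimator $\delta_\Pi\in\mathcal D_\psi$ for the prior
$$
\bar\Pi(d\mu)\,d\eta/\eta .
$$
If $\Pi$ has density $\pi$, this prior is proportional to $\|\theta\|^{2-p}\pi(\eta\|\theta\|^2)\,d\theta\,d\eta$. Stein's prior is the case $\pi\equiv1$.

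Maruyama and Strawderman (2020), hereafter MS, proved that $\delta_\Pi$ is admissible in $\mathcal D_\psi$ for proper $\Pi$ and for a class of smooth improper priors. They left admissibility among all estimators open. They later proved it (2021, 2023) for Gaussian $f$ and the hierarchical priors
$$
\mu\mid\xi\sim N_p(0,\xi I),\qquad \xi\sim(1+\xi)^{-a_0-2}\{\xi/(1+\xi)\}^{b_0},\tag{1.1}
$$
in a range of exponents that ends at the tail of Stein's prior, $a_0=-2$. See also Maruyama, Kubokawa and Strawderman (2023). For logarithmically heavier tails, Maruyama and Strawderman (2017) determined a boundary for the weaker property of quasi-admissibility, and conjectured that it is the boundary for admissibility. We know of no earlier proof that any $\delta_\Pi$ is admissible for a non-Gaussian $f$ when $p\ge3$.

Section 2 gives a formula for $\delta_\Pi$ that involves no derivative of $f$ or $\Pi$. Section 3 contains the main theorem. Its first case gives admissibility for every measure $\Pi$, discrete or not, with
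$$
\Pi([0,\lambda])=O(\lambda\log\log\lambda).\tag{1.2}
$$
Its second case gives admissibility for regular, slowly varying $\pi$ whenever
$$
\int^\infty\frac{d\lambda}{\lambda\pi(\lambda)}=\infty .\tag{1.3}
$$
For such priors, (1.3) is the form taken by Brown's (1971) criterion for known scale. The two cases together cover the priors of MS, the priors (1.1) with $a_0\ge-2$, and the priors in the 2017 conjecture.

Section 4 shows that (1.3) is also necessary for these priors. It then shows by an example that some restriction on the prior is unavoidable: even for Gaussian $f$, admissibility in $\mathcal D_{\rm sc}$ does not imply admissibility. Section 5 lists open questions, and the appendices contain the proofs.

## 2. The Bayes equivariant estimator under an arbitrary prior

Write $s=\|u\|^2$, $w=\|x\|^2/s$, $\tau=-\log\eta$ and
$$
R^2=\eta(\|x-\theta\|^2+s),\qquad V=\eta s,\qquad F(t)=\frac12\int_t^\infty f(v)\,dv .
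$$
The following assumptions are in force throughout.

*Assumptions on $f$.*

- **F1.** $E[R^{4+5\epsilon}]<\infty$ for some $\epsilon>0$. We take $\epsilon\le1/20$.
- **F2.** Either $f$ is positive, or $\Pi$ has a positive density on $(0,\infty)$.

*Assumption on $\Pi$.*

- **P1.** $\Pi\ne0$, and $\Pi([0,\lambda])=O(\lambda^{1+c})$ as $\lambda\to\infty$ for every $c>0$.

Assumption F2 serves only to make the marginal density positive. For a function $\varphi$ of the parameters and the data, define two functions of $(x,u)$ by
$$
\langle\varphi\rangle=\iint\varphi\,\eta^{N/2}f(R^2)\,\bar\Pi(d\mu)\,d\tau,\qquad
\langle\varphi\rangle_*=\iint\varphi\,\eta^{N/2}F(R^2)\,\bar\Pi(d\mu)\,d\tau .
$$

**Theorem 2.1.** *The estimator $\delta_\Pi=\langle\eta\theta\rangle/\langle\eta\rangle$ exists almost everywhere, and*
$$
\delta_\Pi=\Big(1-\frac{a(w)-1}{w}\Big)x,\qquad a(w)=\frac{N\langle1\rangle_*}{\langle V\rangle}.
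$$

*Proof.* See Appendix B. ∎

**Remark 2.1.** For $\pi\equiv1$, integrating out $\eta$ shows that $\langle\eta\rangle$ contains the factor $E[R^4]$. Without a fourth moment, the generalized Bayes estimator for Stein's prior therefore does not exist.

## 3. Admissibility among all estimators by the Blyth method

Let $y=\log\max(\lambda,1)$, and let $\nu$ be the image of $e^{-y}\Pi(d\lambda)$ under $\lambda\mapsto y$. By P1, $\int e^{-cy}d\nu<\infty$ for all $c>0$. Fix
$$
\gamma=\epsilon^2/54,\qquad \beta=\gamma/26 .
$$
Call a positive function of $(y,\tau)$ *$c$-slow* if its logarithm is $c$-Lipschitz for the distance $|y-y'|+|\tau-\tau'|$. With subscripts denoting partial derivatives, put
$$
\mathcal Lk=Nk-2k_\tau,\qquad
\mathcal N(k)=\langle\mathcal Lk\rangle_*-a\langle Vk\rangle,\qquad
\Delta(k)=\int\frac{\mathcal N(k)^2}{w\langle Vk\rangle}\,dx\,du .
$$
We use the method of Blyth (1951) in the following form.

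**Theorem 3.1.** *Let $k_i(y,\tau)$ be $5\beta$-slow functions tending to $1$ pointwise.*

1. *If $\iint k_i\,d\nu\,d\tau<\infty$ for each $i$ and $\Delta(k_i)\to0$, then $\delta_\Pi$ is admissible.*
2. *Suppose that the $k_i$ depend only on $y$, and let $\Delta_0$ be the integral $\Delta$ restricted to $1\le s\le e$. If $\int k_i\,d\nu<\infty$ for each $i$ and $\Delta_0(k_i)\to0$, then $\delta_\Pi$ is admissible in $\mathcal D_{\rm sc}$.*

*Proof.* See Appendix B. ∎

For the heaviest tails we need two more conditions. Neither restricts $\Pi$ on a bounded set.

*Assumptions on the tail of $\Pi$.*

- **P2.** For large $\lambda$, $\Pi$ has a positive differentiable density $\pi$, and $\kappa(\lambda)=\lambda\pi'(\lambda)/\pi(\lambda)\to0$.
- **P3.** The series $\sum_j\pi(e^j)\,\mathrm{osc}_j^2$, taken over large $j$, converges. Here $\mathrm{osc}_j$ is the oscillation of $\kappa$ on $[e^j,e^{j+1}]$.

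The main result is the following.

**Theorem 3.2.** *The estimator $\delta_\Pi$ is admissible among all estimators in each of the following cases.*

**Case I.** *With $\Pi_1(\lambda)=\int_{[0,\lambda]}(1+t)^{-1}\Pi(dt)$,*
$$
\int^\infty\frac{d\lambda}{\lambda\,\Pi_1(\lambda)}=\infty .
$$

**Case II.** *P2, P3 and (1.3) hold.*

The two cases are proved in Appendices C and D, after preliminary results in Appendix A. Condition (1.2) gives $\Pi_1(\lambda)=O(\log\lambda\,\log\log\lambda)$, so it falls under Case I. In particular, so does every proper $\Pi$.

**Remark 3.1.** Theorem 3.2 contains the main theorem of MS (Theorem 4.2 of the arXiv version).

- Their $f$ is positive and $O(t^{-N/2-2-c})$ for some $c>0$, which gives F1 and F2.
- Under their condition A.3.1 or A.3.2.1, $\pi$ is eventually bounded, and Case I applies.
- Under their remaining condition A.3.2.2, eventually $|\kappa|\le b_0/\log\lambda$ with $b_0<1$. Then $\pi(e^j)=O(j^{b_0})$, the terms in P3 are $O(j^{b_0-2})$, and Case II applies.

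**Remark 3.2.** Cutting off the prior in both $y$ and $\tau$ costs at most a two-dimensional Dirichlet integral. Maruyama and Strawderman (2023) balance the two terms of such an integral. Bounds of this type do not tend to zero for $\pi=(\log\lambda)^{b_0}$ with $b_0>0$. In Case II we instead cut off along the level curves of $\eta^{N/2}\lambda^{1-p/2}\pi(\lambda)$, which cancels the leading cost in $\tau$. The other new ingredient is a comparison of $\langle\cdot\rangle_*$ with $\langle\cdot\rangle$ along rays, which removes the need for smoothness.

Several devices are borrowed. Squared cutoffs are as in Brown and Hwang (1982), and cutoffs adapted to the prior are as in Brown (1971) and Maruyama and Takemura (2008). Comparing a cutoff with its value at the observation goes back to Stein (1959). Integration by parts against $F$ follows MS.

### 3.1. Some particular priors

**Corollary 3.1.** *Let $-1<\alpha\le0$ and*
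$$
\psi_\alpha(w)=\frac{\int_0^1t^{p/2-\alpha-1}(1-t)^\alpha(1+wt)^{-N/2-1}dt}{\int_0^1t^{p/2-\alpha-2}(1-t)^\alpha(1+wt)^{-N/2-1}dt}.
$$
*Then $\{1-\psi_\alpha(W)\}X$ is admissible simultaneously for all $f$ satisfying F1.*

*Proof.* For every such $f$, this estimator is $\delta_\Pi$ with $\pi(\lambda)=\lambda^\alpha$ (Maruyama, 2003). Case I applies. ∎

For $\alpha=0$ this estimator is minimax (Cellier, Fourdrinier and Robert, 1989), and it dominates the James–Stein estimator when $f$ is nonincreasing (Maruyama, 2003). It is thus an admissible minimax improvement on the James–Stein estimator under, for example, every multivariate $t$ distribution with more than four degrees of freedom.

**Corollary 3.2.** *Let $\mu\mid\xi\sim N_p(0,\xi I)$, with mixing density $(1+\xi)^{-a_0-2}L(1+\xi)$. Assume that $L$ is locally bounded, slowly varying and eventually monotone. Then $\delta_\Pi$ is admissible in each of these cases:*

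1. *$a_0>-2$;*
2. *$a_0=-2$, and $L(t)/(\log t)^{b_0}$ is eventually nonincreasing for some $b_0<1$;*
3. *$a_0=-2$ and $L(t)=\log t$.*

*Proof.* See Appendix E. ∎

For Gaussian $f$, parts 1 and 2 cover the priors that Maruyama and Strawderman (2017) showed to give quasi-admissible estimators. Their quasi-inadmissible estimators were already known to be inadmissible, so this proves the conjecture that closes their paper. Part 3 settles the critical prior, which their criterion leaves undecided.

## 4. Inadmissible Bayes equivariant estimators

**Theorem 4.1.** *Assume P2. If (1.3) fails, then $\delta_\Pi$ is dominated by a member of $\mathcal D_\psi$. Consequently, under P2 and P3, the following are equivalent:*

1. *$\delta_\Pi$ is admissible;*
2. *$\delta_\Pi$ is admissible in $\mathcal D_\psi$;*
3. *(1.3) holds.*

*Proof.* See Appendix F. ∎

For example, a prior with tail $\pi(\lambda)=\log\lambda\,(\log\log\lambda)^{b_0}$ gives an admissible estimator if and only if $b_0\le1$. The proof of Theorem 4.1 solves a differential inequality, as in Maruyama and Strawderman (2017).

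For general priors, statements 1 and 2 are not equivalent.

**Theorem 4.2.** *Let $f$ be Gaussian. Let $\pi_0$ be a smooth probability density supported in $[0,1]$, and put*
$$
\pi(\lambda)=1+\sum_{j\ge1}2^{7j}\lambda_j\,\pi_0(\lambda-\lambda_j),\qquad \lambda_j=\exp(2^j).
$$
*Then (1.3) holds and $\delta_\Pi$ is admissible in $\mathcal D_{\rm sc}$, but $\delta_\Pi$ is inadmissible.*

*Proof.* See Appendix G. ∎

**Remark 4.1.** Inadmissible best invariant estimators for a one-dimensional group are known from Blackwell (1951) and Perng (1970). Those examples rely on discreteness or on the failure of a moment condition. The example above uses instead the fact that the Gaussian likelihood is log-linear in $s$.

## 5. Concluding remarks

For regular priors, an unknown scale does not move Brown's boundary between admissibility and inadmissibility, whatever the error density satisfying F1 and F2. Theorem 4.2 shows that a criterion valid for all $\Pi$ cannot come from the equivariant problem alone, and we do not have such a criterion. We also do not know whether P3 can be omitted when P2 holds. Priors $\eta^c\,d\eta$ with $c\ne-1$ are not treated here.

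## Appendix A. Preliminary results

Below, $C$ and $c$ denote positive constants that may depend on $p,n,f,\Pi$, but not on the data or the cutoffs. We ignore the null set where $x=0$ or $u=0$. Put
$$
\zeta=\eta x^T(x-\theta)+V,\qquad \Gamma=3+4R^2+1/V,
$$
$$
\Phi_0=\frac{R^2}{V}\{1+Re^{(\beta-1/2)y}\},\qquad \Phi=\Gamma^\gamma\Phi_0,\qquad
\mathcal H=\frac{\langle V\Phi_0^2\Gamma^\epsilon\rangle}{w},
$$
$$
Q\varphi=\langle V\varphi\rangle/\langle V\rangle,\qquad K=Q\Gamma^\gamma .
$$
For a function $\omega$ of $(y,\tau)$, let $\hat\omega$ be its value at $(\hat y,\hat\tau)=(\log\max(w,1),\log s)$. This value depends only on the data. Let $D=|y-\hat y|+|\tau-\hat\tau|$.

By Tonelli's theorem, $\int\langle\varphi\rangle\,dx\,du=\iint E[\varphi]\,\bar\Pi(d\mu)\,d\tau$. If $\varphi$ depends only on $(\mu,\eta^{1/2}x,\eta^{1/2}u)$, then $\log s=\tau+\log V$ gives
$$
\int_{1\le s\le e}\langle\varphi\rangle\,dx\,du=\int E_\mu[\varphi]\,\bar\Pi(d\mu).\tag{A.1}
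$$

**Lemma A.1.**

1. *We have $|\zeta|\le R^2\sqrt{1+w}$, $\ (1+\lambda)/(1+w)\le1+4R^2$ and $D\le4\log\Gamma$. In particular, a $c$-slow $\omega$ satisfies $\Gamma^{-4c}\le\omega/\hat\omega\le\Gamma^{4c}$.*
2. *For $\varphi=\varphi(\mu)\ge0$, $j\ge0$ and $0\le c\le1$,*
$$\langle\varphi R^j\Gamma^c\rangle_*\le2\langle\varphi R^{j+2}\Gamma^c\rangle .$$
3. *For $\gamma$-slow $\omega$, $\int\hat\omega\mathcal H\,dx\,du\le C\iint\omega\,d\nu\,d\tau$. If $\omega$ depends only on $y$, then $\int_{1\le s\le e}\hat\omega\mathcal H\,dx\,du\le C\int\omega\,d\nu$. In particular, $\mathcal H<\infty$ almost everywhere.*
4. *Where $\mathcal H<\infty$, $\ K^3\langle V\Phi\rangle^2/(w\langle V\rangle)\le2\mathcal H$.*

*Proof.* [Part 1] Put $\rho^2=\eta(\|x\|^2+s)=V(1+w)$. Then $|\rho-\lambda^{1/2}|\le R$, $V\le\min(\rho^2,R^2)$ and $|\zeta|\le\rho R$. The bound on $\zeta$ follows, and
$$
\Gamma^{-2}\le\frac V{1+R^2}\le\frac{1+\lambda}{1+w}\le\frac{V(1+2\rho^2+2R^2)}{\rho^2}\le1+4R^2 .
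$$
Thus $|y-\hat y|\le2\log\Gamma+\log2\le 3\log\Gamma$. Also $|\tau-\hat\tau|=|\log V|\le\log\Gamma$.

[Part 2] Fix $x,u,\mu$ and put $\rho_0=\mu^Tx/(\|x\|^2+s)^{1/2}$. Then $\eta^{N/2}d\tau$ is a constant multiple of $\rho^{N-1}d\rho$. With $R_t^2=t^2+\lambda-\rho_0^2$, we have $R=R_{\rho-\rho_0}$ and
$$
F(R^2)=\int_{|\rho-\rho_0|}^\infty t f(R_t^2)\,dt .
$$
The function
$$
\Lambda(\rho,R)=\rho^{N-1}R^j\{3+4R^2+(1+w)/\rho^2\}^c\,1_{\{\rho>0\}}
$$
is nondecreasing in each argument. Interchanging the integrals therefore gives
$$
\int\Lambda F(R^2)\,d\rho\le\int_0^\infty2t^2\Lambda(\rho_0+t,R_t)f(R_t^2)\,dt\le2\int\Lambda R^2f(R^2)\,d\rho .
$$
Multiply by $\varphi$ and integrate over $\mu$.

[Part 3] Since $\hat\omega\le\Gamma^\epsilon\omega$, both inequalities follow from
$$
E_\mu[V\Phi_0^2\Gamma^{2\epsilon}/W]\le Ce^{-y}.\tag{A.2}
$$
Write $\eta^{1/2}(X-\theta,U)=R(\Omega_1,\Omega_2)$, where $\Omega$ is uniform on the unit sphere and independent of $R$. Then
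$$
VW=\|\mu+R\Omega_1\|^2,\qquad \Gamma\le4(R+1/R)^2\|\Omega_2\|^{-2}.
$$
Since $n\ge2$, $\Omega_1$ has a bounded density. Since $p\ge3$, $\|v\|^{-5/2}$ is locally integrable in $\mathbb R^p$. Treating $\|\mu\|\ge2R$ and $\|\mu\|<2R$ separately gives
$$
E[(VW)^{-5/4}\mid R]\le C(\lambda+R^2)^{-5/4}.
$$
Also $E\|\Omega_2\|^{-20\epsilon}<\infty$. By Hölder's inequality with exponents $5/4$ and $5$, conditionally on $R$, the left side of (A.2) is at most
$$
CE\Big[(R+1/R)^{4\epsilon}\frac{R^2}{\lambda+R^2}\{R^2+R^4e^{(2\beta-1)y}\}\Big].
$$
Use $R^2/(\lambda+R^2)\le\{(1+R^2)e^{-y}\}^c$, with $c=1$ in the first term and $c=2\beta$ in the second. This gives the bound $Ce^{-y}E(1+R)^{4+5\epsilon}$ and proves (A.2). Taking $\omega=e^{-\beta(y+|\tau|)}$ shows that $\mathcal H<\infty$ almost everywhere.

[Part 4] We have $1\le\Phi_0\le\Phi\le\Gamma^3$ and $K\ge1$. Considering whether or not $K^3\le(Q\Phi)^{\epsilon/6}$, and then using Jensen's inequality, we get
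$$
K^3(Q\Phi)^2\le(Q\Phi)^{2+\epsilon/6}+K^{54/\epsilon}
\le Q(\Phi_0^2\Gamma^{2\gamma+\epsilon/2})+Q\Gamma^\epsilon\le2Q(\Phi_0^2\Gamma^\epsilon).
$$
Multiply by $\langle V\rangle/w$. ∎

**Lemma A.2.** *Let $k$ be $5\beta$-slow.*

1. *If $\omega$ is $6\beta$-slow and $|\mathcal N(k)|\le C\hat\omega K\langle V\Phi\rangle$, then*
$$\Delta(k)\le C\iint\frac{\omega^2}{k}\,d\nu\,d\tau .$$
*For functions of $y$ alone, $\Delta_0(k)\le C\int(\omega^2/k)\,d\nu$.*
2. *If $\omega$ is $5\beta$-slow and $|k_y|,|k_\tau|\le\omega$, then $|k-\hat k|+|k_\tau|\le C\hat\omega\Gamma^{21\beta}$, and the hypothesis of part 1 holds.*

*Proof.* [Part 1] Jensen's inequality gives $\langle Vk\rangle\ge\hat k\langle V\rangle Q\Gamma^{-\gamma}\ge\hat k\langle V\rangle/K$. By Lemma A.1(4), the integrand of $\Delta(k)$ is at most $C\mathcal H\hat\omega^2/\hat k$. The function $\omega^2/k$ is $17\beta$-slow, so Lemma A.1(3) applies.

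[Part 2] We have $|k-\hat k|\le\hat\omega De^{5\beta D}$ and $|k_\tau|\le\hat\omega e^{5\beta D}$, so the first claim follows from Lemma A.1(1). Since $\mathcal N(1)=0$, Lemma A.1(2) gives
$$
|\mathcal N(k)|=|\mathcal N(k-\hat k)|\le C\hat\omega\{\langle\Gamma^\gamma\rangle_*+K\langle1\rangle_*\}\le C\hat\omega K\langle V\Phi\rangle .\qquad∎
$$

**Lemma A.3.** *Let $\varrho(y)$ be $\beta$-slow, with $\log\varrho(y)=o(y)$ and $\int_0^\infty dy/\varrho=\infty$. There are functions $0<h_i\le1$, each decaying exponentially, such that $h_i$ and $|h_i'|$ are $2\beta$-slow, $h_i\to1$ and $h_i'\to0$ locally uniformly, and $\int h_i'^2\varrho\,dy\to0$.*

*Proof.* Take
$$
h_i(y)=\frac1{I_i}\int_y^\infty\frac{e^{-\beta t/i}}{\varrho(t)}\,dt,
$$
with $I_i$ chosen so that $h_i(0)=1$. Then $I_i\to\infty$ and $\int h_i'^2\varrho\,dy\le1/I_i$. The function $|h_i'|$ is $2\beta$-slow, and hence so is $h_i(y)=\int_0^\infty|h_i'(y+t)|\,dt$. The other claims are immediate. ∎

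## Appendix B. Proofs of Theorems 2.1 and 3.1

**Theorem 2.1.** Fix $(x,u)$ with $\mathcal H<\infty$. Then $\langle R^2\Gamma^\gamma\rangle$ and $\langle\Gamma^\gamma\rangle_*$ are finite. Since $\eta\le R^2/s$, $\eta\|\theta-x\|\le R^2/\sqrt s$, and $\langle\eta\rangle>0$ by F2, the estimator exists.

Note that $\partial_\tau F(R^2)=\zeta f(R^2)/2$. If $k$ is locally Lipschitz in $\tau$ and $|k|+|k_\tau|=O(\Gamma^\gamma)$, integration by parts in $\tau$ gives
$$
\langle\zeta k\rangle=\langle\mathcal Lk\rangle_* .\tag{B.1}
$$
There are no boundary terms, because $k\eta^{N/2}F(R^2)$ and its derivative are integrable in $\tau$ for $\bar\Pi$-almost every $\mu$.

By symmetry, $\delta_\Pi$ is parallel to $x$. Taking $k=1$ in (B.1) gives $x^T(x-\delta_\Pi)=\langle\zeta-V\rangle/\langle\eta\rangle=s(a-1)$, as required. ∎

**Theorem 3.1.** Suppose that the risk of $\delta_\Pi+d$ nowhere exceeds that of $\delta_\Pi$. Fix $k=k_i$ and put $k^{(j)}=k1_{\{\lambda\le j\}}$. The prior $k^{(j)}\bar\Pi(d\mu)\,d\tau$ is finite.

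Lemma A.1(2) gives $1+a\le C\,Q\Phi$. By Lemma A.1(3) and (4),
$$
(1+a)^2\langle Vk\rangle/w\le C\hat k\mathcal H,\tag{B.2}
$$
and the right side is integrable. Since $\eta\|\delta_\Pi-x\|^2=(a-1)^2V/w$, both estimators have finite Bayes risk under the truncated prior. Expanding the loss gives
$$
\int\|d\|^2\langle\eta k^{(j)}\rangle\,dx\,du\le2\int d^T\langle\eta(\theta-\delta_\Pi)k^{(j)}\rangle\,dx\,du .
$$
The vector in brackets on the right is parallel to $x$, and $\eta x^T(\theta-\delta_\Pi)=aV-\zeta$. By (B.1), that vector is $-\mathcal N(k^{(j)})x/\|x\|^2$. With the convention $0/0=0$, the Cauchy–Schwarz inequality yields
$$
\int\|d\|^2\langle\eta k^{(j)}\rangle\,dx\,du\le4\Delta(k^{(j)}).\tag{B.3}
$$

To let $j\to\infty$, use $|k_\tau|\le k$, Lemma A.1(1) and (2), and the Cauchy–Schwarz inequality:
$$
\langle\mathcal Lk^{(j)}\rangle_*^2\le C\langle R^2\Gamma^{2\gamma}k^{(j)}\rangle^2\le C\langle Vk^{(j)}\rangle\,\hat k\,w\mathcal H .
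$$
Together with (B.2), this bounds the integrand of $\Delta(k^{(j)})$ by $C\hat k\mathcal H$. By dominated convergence, (B.3) holds for $k_i$ itself.

Letting $i\to\infty$, Fatou's lemma gives $\int\|d\|^2\langle\eta\rangle\,dx\,du=0$. Thus $d=0$ almost everywhere, and the two risks coincide. This proves part 1.

In part 2, $d$ is scale equivariant, so (A.1) applies to every term of the loss. The same argument works with the prior $k^{(j)}\bar\Pi(d\mu)$ and all data integrals restricted to $1\le s\le e$. ∎

Applied to $k=e^{-\beta y}$, (B.2) and (A.1) also show that the risk of $\delta_\Pi$ is finite for $\Pi$-almost every $\lambda$.

## Appendix C. Proof of Theorem 3.2, Case I

The hypothesis is equivalent to $\int^\infty dr/\nu([0,r])=\infty$. Put
$$
\varrho(r)=1+\sup_{t\ge0}e^{-\beta|t-r|}\nu([0,t]).
$$
This function is $\beta$-slow. Splitting the supremum at $t=2r$ and using P1 gives
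$$
\nu([0,r])\le\varrho(r)\le C+\nu([0,2r]).
$$
Hence Lemma A.3 applies to $\varrho$.

Take $k_i=h_i^2(y+|\tau|)$. These functions are $4\beta$-slow, are integrable against $d\nu\,d\tau$, and tend to $1$. Lemma A.2, with $\omega=2(h_i|h_i'|)(y+|\tau|)$, gives
$$
\Delta(k_i)\le C\iint h_i'^2(y+|\tau|)\,d\nu\,d\tau=2C\int_0^\infty h_i'^2(r)\,\nu([0,r])\,dr\to0 .
$$
Theorem 3.1 completes the proof. ∎

## Appendix D. Proof of Theorem 3.2, Case II

### D.1. An identity

This subsection does not use P3 or (1.3). Choose an integer $y_0\ge1$ such that P2 applies, with $|\kappa|\le\beta$, for $\lambda\ge e^{y_0}$. Put
$$
q(y)=\frac{2-p+2\kappa(e^{\max(y,y_0)})}{N},\qquad
\mathcal T\varphi=\varphi_y+q\varphi_\tau .
$$
Then $|q|\le1$ and $1+q\ge n/N$. For $y\ge y_0$, put $\chi=\mu^T(\eta^{1/2}x-\mu)/\lambda$, so that $|\chi|\le Re^{-y/2}$. Fix a smooth function $0\le\vartheta(y)\le1$ that equals $0$ for $y\le y_0$ and $1$ for $y\ge y_0+1$.

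Let $\varphi(y,\tau)$ be locally Lipschitz and vanish for $y\le y_0$, with $|\varphi|+|\varphi_y|+|\varphi_\tau|=O(\Gamma^\gamma)$. Then, wherever $\mathcal H<\infty$,
$$
\langle V\varphi\rangle=\big\langle(1+q+\chi q)\mathcal L\varphi+2(1+\chi)\mathcal T\varphi\big\rangle_* .\tag{D.1}
$$

To see this, note that $(\zeta-V)f(R^2)=\eta^{1/2}x^T\nabla_\mu F(R^2)$. The density of $\bar\Pi$ is proportional to $\lambda^{1-p/2}\pi(\lambda)$, and its logarithmic gradient is $Nq\mu/\lambda$. Integration by parts in $\mu$, in the direction $x$, gives
$$
\langle(\zeta-V)\varphi\rangle=-\langle(1+\chi)(Nq\varphi+2\varphi_y)\rangle_* .
$$
All terms converge absolutely by Lemma A.1, so boundary terms vanish as in (B.1). Now use (B.1) and $Nq\varphi+2\varphi_y=q\mathcal L\varphi+2\mathcal T\varphi$.

### D.2. The cancellation

Put
$$
\varrho(y)=\pi(e^{\max(y,y_0)}),\qquad
\sigma^2(y)=e^{-2\beta y}+\sum_{j\ge y_0}\mathrm{osc}_j^2\,e^{-2\beta|y-j|}.
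$$
Both $\varrho$ and $\sigma$ are $\beta$-slow, $\sigma$ is bounded, and $\nu(dy)=\varrho(y)\,dy$ for $y>y_0$. Thus P3 gives $\int\sigma^2d\nu<\infty$.

Adding the oscillations over the unit intervals between $y$ and $\hat y$ gives $|q-\hat q|\le C(1+D)e^{\beta D}\hat\sigma$. Therefore
$$
|q-\hat q|+e^{-\beta y}\le C\hat\sigma\Gamma^{5\beta}.\tag{D.2}
$$

Define $\mathcal R(\varphi)=\langle V\varphi\rangle-(1+\hat q)\langle\mathcal L\varphi\rangle_*$. Since $\mathcal N(\varphi)=\langle\mathcal L\varphi\rangle_*-\langle\mathcal L1\rangle_*Q\varphi$, we have
$$
(1+\hat q)\,\mathcal N(\varphi)=\mathcal R(1)\,Q\varphi-\mathcal R(\varphi).\tag{D.3}
$$
Applying (D.1) to $\vartheta\varphi$ gives
$$
\begin{aligned}
\mathcal R(\varphi)={}&\langle(1-\vartheta)V\varphi\rangle
+\big\langle\{\vartheta(q-\hat q+\chi q)-(1-\vartheta)(1+\hat q)\}\mathcal L\varphi\big\rangle_*\\
&+2\big\langle(1+\chi)(\vartheta\,\mathcal T\varphi+\vartheta'\varphi)\big\rangle_* .
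\end{aligned}
$$
Here $1-\vartheta$ and $|\vartheta'|$ are at most $Ce^{-\beta y}$, and $|\chi|\le e^{-\beta y}Re^{(\beta-1/2)y}$.

Suppose that $|\varphi|+|\varphi_\tau|\le M_1\Gamma^{21\beta}$ and $|\mathcal T\varphi|\le M_2\Gamma^{21\beta}$, where $M_1,M_2$ depend only on the data. Since $\gamma=26\beta$, (D.2) and Lemma A.1(2) give
$$
|\mathcal R(\varphi)|\le C(\hat\sigma M_1+M_2)\langle V\Phi\rangle .
$$
In particular $|\mathcal R(1)|\le C\hat\sigma\langle V\Phi\rangle$. Also $|Q\varphi|\le M_1K$. By (D.3),
$$
|\mathcal N(\varphi)|\le C(\hat\sigma M_1+M_2)K\langle V\Phi\rangle .\tag{D.4}
$$

### D.3. The sequence $k_i$

By P2 and (1.3), Lemma A.3 applies to $\varrho$, and its functions satisfy $\int h_i'^2d\nu\to0$. For $0<\alpha\le\beta$, put
$$
H=\exp\Big(-\alpha\Big|\tau-\int_0^yq(t)\,dt\Big|\Big),\qquad k=h_i^2H,
$$
$$
\omega_1=2h_i|h_i'|H,\qquad \omega=\omega_1+\alpha k .
$$
The functions $k,\omega_1,\omega$ are $5\beta$-slow, and $|k_y|,|k_\tau|\le\omega$. Since $\mathcal TH=0$ almost everywhere, $|\mathcal Tk|=\omega_1$.

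By Lemma A.2(2), we may apply (D.4) to $\varphi=k-\hat k$, with $M_1=C\hat\omega$ and $M_2=\hat\omega_1$. Lemma A.2(1), with the $6\beta$-slow function $\sigma\omega+\omega_1$, then gives
$$
\Delta(k)\le C\iint(h_i'^2+\alpha^2\sigma^2)H\,d\nu\,d\tau
=\frac{2C}\alpha\int h_i'^2d\nu+2C\alpha\int\sigma^2d\nu .
$$
For large $i$, choose $\alpha=(\int h_i'^2d\nu)^{1/2}$ and call the resulting function $k_i$. Then $\Delta(k_i)\to0$, $k_i\to1$, and $\iint k_i\,d\nu\,d\tau<\infty$. Theorem 3.1 applies. ∎

## Appendix E. Proof of Corollary 3.2

Suppose first that $a_0>-2$ or that $L$ is bounded. The mixing measure of $[0,\xi]$ is then at most $C(1+\xi)$. Since $\lambda=\xi\chi_p^2$ and $E[1/\chi^2_p]<\infty$, we get $\Pi([0,\lambda])=O(\lambda)$, and Case I applies. The same argument covers (1.1) for all $a_0\ge-2$ and $b_0>-1$.

It remains to treat $a_0=-2$ with $L$ eventually nondecreasing. Put $\ell(y)=L(1+e^y)$, and let $\phi$ be the density of $\log\chi^2_{p-2}$. Both $\phi$ and $\phi'$ decay exponentially, and
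$$
(p-2)\pi(e^y)=\int\ell(y-t)\phi(t)\,dt,
$$
$$
(p-2)\pi(e^y)\kappa(e^y)=\int\{\ell(y-t)-\ell(y)\}\phi'(t)\,dt .
$$
In parts 2 and 3 we have $\ell(y)\le C(1+|y|)$, so the range $|t|>y/2$ contributes an exponentially small amount to each integral.

In part 2, the two monotonicity assumptions give $|\ell(y-t)/\ell(y)-1|\le C|t|/y$ for $|t|\le y/2$ and large $y$. Hence $\pi(e^y)=O(y^{b_0})$ and $\kappa(e^y)=O(1/y)$. The terms in P3 are $O(j^{b_0-2})$.

In part 3, $\ell(y-t)=y-t+O(e^{-y/2})$ on the same range. Hence $(p-2)\pi(e^y)=y+O(1)$ and $\kappa(e^y)=1/y+O(y^{-2})$. The terms in P3 are $O(j^{-3})$.

In both parts (1.3) holds, and Case II applies. ∎

## Appendix F. Proof of Theorem 4.1

### F.1. Perturbations of $\delta_\Pi$

This subsection does not use P2. Put $r=\|x\|^2$ and $z=\log w$. By homogeneity,
$$
M:=\langle1\rangle_*=r^{-N/2}G(z)
$$
for some function $G$. Tonelli's theorem gives $M(r,s)=\int_s^\infty\langle V\rangle(r,s')\,ds'/(2s')$. Thus $G$ is positive, increasing and locally absolutely continuous, and $\langle V\rangle=2r^{-N/2}G'(z)$. Define
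$$
g=\frac{G'}G=\frac N{2a},\qquad m=Ge^{-(n/2+1)z}.
$$
After integration over directions,
$$
w^{-1}M\,dx\,du=c_*\,m(z)\,dz\,d\log s,\tag{F.1}
$$
where $c_*>0$ depends only on $p$ and $n$.

Given a function $\Psi$ of $(r,s)$, put
$$
v=\Psi/m,\qquad b=\sqrt{a^2+v}-a,\qquad \delta'=\delta_\Pi-bx/w .\tag{F.2}
$$
Then $v=b^2+2ab$ and $b^2\le|v|$. Direct calculation gives
$$
\eta\|\delta'-\theta\|^2-\eta\|\delta_\Pi-\theta\|^2=\frac{vV-2b\zeta}{w},\qquad vg-Nb=gb^2 .\tag{F.3}
$$

### F.2. An integrable function

Assume P2, and suppose that (1.3) fails. We claim that $\ell=\min(g,g^3/m)$ is integrable on $(0,\infty)$.

Choose $t_0>0$ with $F(3t_0)>0$. At $s=1$ we have $M=w^{1-p/2}m$. Restrict the integral defining $M$ to $t_0\le\eta\le2t_0$ and $\|\eta^{1/2}x-\mu\|^2\le t_0$. For large $w$, $\lambda$ is comparable to $w$ on this set, so P2 gives $m(z)\ge c\pi(e^z)$. Hence
$$
\int_0^\infty\frac{dz}m<\infty,\qquad m\ge cw^{-\epsilon}\quad(w\ge1).
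$$

Next, (D.1) with $\varphi=\vartheta$ and Lemma A.1(2) give
$$
g\le C(1+g_0),\qquad g_0=\langle(R^2+R^3)e^{-y/2}\rangle/\langle1\rangle_* .
$$
By Lemma A.1(1), for $w\ge1$,
$$
\frac1{wm}\le Cw^{-1/2-\epsilon}\le C\{(1+R^2)e^{-y}\}^{1/2+\epsilon}.
$$
Therefore (F.1) and (A.1) give
$$
c_*\int_0^\infty g_0\,dz=\int E_\mu\Big[\frac{(R^2+R^3)e^{-y/2}}{Wm}1_{\{W>1\}}\Big]\bar\Pi(d\mu)
\le C\,E(1+R)^{4+2\epsilon}\int e^{-\epsilon y}d\nu<\infty .
$$
Considering $g_0\ge1$ and $g_0<1$ separately shows that $\ell\le C(g_0+1/m)$. This proves the claim.

### F.3. The dominating estimator

Choose $z_0>0$ with $\int_{z_0}^\infty\ell\le1/2$. In (F.2), take $\Psi(z)=\int_{z_0}^z\ell$ for $z\ge z_0$, and $\Psi=0$ otherwise. The loss difference in (F.3) is bounded in absolute value by $CR^2$. Since $0\le b\le\min(\sqrt v,\,vg/N)$,
$$
mgb^2\le\Psi\ell\le\ell/2 .
$$

Fix $\lambda$. Let $G_\lambda$ be the function $G$ for a unit prior mass at $\lambda$, and put $J=G_\lambda/G$. The function $G_\lambda$ is nondecreasing and not identically zero. Also $\int G_\lambda e^{-nz/2}dz<\infty$, because $F(\|\cdot\|^2)$ is integrable on $\mathbb R^N$. Hence $G_\lambda=O(e^{nz/2})$, and $J(z)\to0$ as $z\to\infty$.

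Apply (A.1) and (B.1) to this unit mass. The expectation of the loss difference is
$$
\begin{aligned}
2c_*\int(vG_\lambda'-NbG_\lambda)e^{-(n/2+1)z}dz
&=2c_*\int(mgb^2J+\Psi J')\,dz\\
&=2c_*\int_{z_0}^\infty(mgb^2-\ell)J\,dz<0 .
\end{aligned}
$$
The risk of $\delta_\Pi$ is finite for some $\lambda$ by Appendix B, so $\delta'\in\mathcal D_\psi$ dominates $\delta_\Pi$. The equivalence now follows from Theorem 3.2. ∎

## Appendix G. Proof of Theorem 4.2

Clearly P1 and (1.3) hold.

### G.1. Admissibility in $\mathcal D_{\rm sc}$

The function $\varrho(y)=1+\sum_j2^{7j}e^{-\beta|y-2^j|}$ is $\beta$-slow and $O(y^7)$. It is uniformly bounded on the intervals $[\tfrac54\,2^j,\tfrac74\,2^j]$, so Lemma A.3 applies.

We have $\nu([l,l+1])\le C\varrho(l)$ for integers $l\ge0$. Since $|h_i'|$ and $\varrho$ are slow, Lemma A.2 gives
$$
\Delta_0(h_i^2)\le C\int h_i'^2d\nu\le C\int h_i'^2\varrho\,dy\to0 .
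$$
Part 2 of Theorem 3.1 applies.

### G.2. The marginal density

We use the notation of Section F.1. Put $z_j=2^j$, $z_j^-=z_j-\log(3/2)$ and $z_j^+=z_j+\log2$.

For Gaussian $f$ we have $F=f$, so $m$ is proportional to the marginal density of $W$. With $Z$ noncentral $\chi_p^2(\lambda)$,
$$
m(z)=\frac{c_0}w\int E_\lambda\big[(Z/w)^{n/2}e^{-Z/(2w)}\big]\pi(\lambda)\,d\lambda .
$$
For $w\ge1$, the expectation is at most $CE_\lambda e^{-Z/(4w)}\le Ce^{-\lambda/(6w)}$. It is bounded away from zero for $w\le\lambda\le2w$.

The constant term of $\pi$ therefore contributes to $m$ an amount between two positive constants. The $i$th summand contributes at most $C2^{7i}(\lambda_i/w)e^{-\lambda_i/(6w)}$. Since $\lambda_{i+1}=\lambda_i^2$, it follows that $c\le m\le C2^{7j}$ on $[z_{j-1},z_j+2]$.

As a function of $1/w$, $G$ is a Laplace transform, hence log-convex. Thus $g(z)\le2\log\{G(z+\log2)/G(z)\}$, and
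$$
m\ge c,\qquad g\le Cj\qquad\text{on }[z_{j-1}^+,z_j^+].\tag{G.1}
$$

For $|z-z_j|\le1$, all terms of $\pi$ other than the $j$th summand contribute $O(1)$ in total. In that summand, $E_\lambda|Z-\lambda_j|/w=O(\lambda_j^{-1/2})$, and $t^{n/2}e^{-t/2}$ is Lipschitz on $[0,\infty)$. Hence, on this range,
$$
G(z)=c_02^{7j}\lambda_j^{n/2+1}\{e^{-\lambda_j/(2w)}+O(2^{-7j})\},\qquad m\ge c\,2^{7j}.\tag{G.2}
$$
Define
$$
d_j^+=\log\frac{G(z_j^+)}{G(z_j)},\qquad d_j^-=\log\frac{G(z_j)}{G(z_j^-)},\qquad B_j=\tfrac12e^{(d_j^+-d_j^-)/2}.
$$
By (G.2),
$$
d_j^\pm=\tfrac14+O(2^{-7j}),\qquad B_j=\tfrac12+O(2^{-7j}).\tag{G.3}
$$

### G.3. The risk difference

Use $(t,z)\in\mathbb R^2$, with $t=\log M$, as coordinates in place of $(r,s)$. By (F.1), $w^{-1}M\,dx\,du$ is a constant multiple of $m\,dt\,dz$.

Fix $(\theta,\eta)$. Let $P(r,s)$ be the sampling density averaged over $\|x\|^2=r$, and put $J(t,z)=P/M>0$. The corresponding averages of $V$ and of $\zeta$ times the density are, respectively,
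$$
-2sP_s=2M\{g(J+J_t)+J_z\},\qquad -2(rP_r+sP_s)=NM(J+J_t).
$$
Since $E[1+V+|\zeta|]<\infty$, (G.1) shows that $e^{z/2}(J+|J_t|+|J_z|)$ is integrable over $z\ge1$. It follows that $\int J(t,z)\,dt=O(e^{-z/2})$.

Let $\Psi(t,z)$ have the following properties:

- it vanishes for $z<1$;
- it is Lipschitz on each strip between consecutive lines $z=z_j^-,z_j,z_j^+$;
- $|\Psi|+|\Psi_t|+|\Psi_z|$ is bounded by a power of $z$;
- $v=\Psi/m\ge-a^2/2$.

By (F.3), the expected loss difference is a positive constant times $\iint\{mgb^2(J+J_t)+\Psi J_z\}\,dt\,dz$. The bounds above justify integration by parts, which turns this integral into
$$
\iint\big[mg\{b^2-(b^2)_t\}-\Psi_z\big]J\,dt\,dz-\sum_{z_*}\int[\Psi](t,z_*)\,J(t,z_*)\,dt .\tag{G.4}
$$
Here $[\Psi](t,z_*)=\Psi(t,z_*+)-\Psi(t,z_*-)$ is the jump across the line $z=z_*$. Since $|b|\le|v|/a$ and $|b_t|\le|v_t|/a$,
$$
mg\,|b^2-(b^2)_t|\le\frac{g^3}m(|\Psi|+|\Psi_t|)^2 .\tag{G.5}
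$$

Finally, $P$ is log-linear in $s$, so $P(r,s)^2=P(r,s/2)P(r,3s/2)$. Writing $P=e^tJ$ and using the arithmetic–geometric mean inequality gives
$$
J(t,z_j)\le B_j\{J(t+d_j^+,z_j^+)+J(t-d_j^-,z_j^-)\}.\tag{G.6}
$$
This inequality holds at every parameter value. It allows $\Psi$ to spread out in $t$ near each $z_j$, which keeps the quadratic term (G.5) small.

### G.4. The dominating estimator

Put
$$
e_j(t)=4^{-j}\exp(-|t|/4^j),\qquad A_j=32(16^je_j-16^{j-1}e_{j-1}),\qquad c_j=1-2/j .
$$
The function $A_j$ is nonnegative and twice continuously differentiable, with $A_j''=32(e_j-e_{j-1})$. Moreover $e_{j-1}\le4e_j$, $A_j+|A_j'|\le C16^je_j$, and $|A_j'''|\le C4^{-j}e_j$ almost everywhere. Taylor's formula and (G.3) give, uniformly in $t$,
$$
B_j\{A_j(t+d_j^-)+A_j(t-d_j^+)\}-A_j(t)=e_j(t)-e_{j-1}(t)+O(4^{-j})e_j(t).\tag{G.7}
$$

Let $\vartheta_j(z)$ interpolate linearly between the values $0,\tfrac12,1$ at $z_{j-1}^+,z_j^-,z_j^+$. Fix a large $j_0$, and set $\Psi=0$ for $z<z_{j_0}^+$. For $j>j_0$ and $z_{j-1}^+\le z<z_j^+$, set
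$$
\Psi(t,z)=c_{j-1}\big\{e_{j-1}(t)+B_jA_j(t+d_j^-)1_{\{z\ge z_j^-\}}-A_j(t)1_{\{z\ge z_j\}}\big\}+j^{-2}\vartheta_j(z)e_j(t).
$$
This function can be negative only on $[z_j,z_j^+)$. There $|v|\le C2^{-5j}$ by (G.2), while $a\ge c/j$ by (G.1). So $\Psi$ has the four required properties when $j_0$ is large.

*The double integral in (G.4).* Use (G.1), (G.2) and $e_j\le4^{-j}$.

- On $(z_{j-1}^+,z_j^-)$, we have $|\Psi|+|\Psi_t|\le Ce_j$. The right side of (G.5) is at most $Cj^34^{-j}e_j$, while $\Psi_z\ge j^{-2}2^{-j}e_j$.
- On $(z_j^-,z_j^+)$, we have $|\Psi|+|\Psi_t|\le C16^je_j$. The right side of (G.5) is at most $Cj^32^{-j}e_j$, while $\Psi_z\ge cj^{-2}e_j$.

For large $j_0$, the integrand is therefore nonpositive.

*The sum in (G.4).* For $j>j_0$, the jumps at $z_j^-$ and $z_j$ are $c_{j-1}B_jA_j(t+d_j^-)$ and $-c_{j-1}A_j(t)$. By (G.7), the jump at $z_j^+$ is
$$
c_{j-1}B_jA_j(t-d_j^+)+\{c_j-c_{j-1}-j^{-2}+O(4^{-j})\}e_j(t).
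$$
Since $c_j-c_{j-1}\ge2j^{-2}$, the expression in braces is positive for large $j$. After translation in $t$, these three jumps contribute at least
$$
c_{j-1}\int A_j(t)\big[B_j\{J(t-d_j^-,z_j^-)+J(t+d_j^+,z_j^+)\}-J(t,z_j)\big]\,dt,
$$
which is nonnegative by (G.6). The remaining jump, at $z_{j_0}^+$, is $c_{j_0}e_{j_0}>0$.

The choice of $j_0$ does not depend on $(\theta,\eta)$, so (G.4) is strictly negative at every parameter value. Since the risk of $\delta_\Pi$ is finite for almost every $\lambda$, the estimator (F.2) dominates $\delta_\Pi$. ∎
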